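\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,mathpartir}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lA}{\bar{\mathtt{a}}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lB}{\bar{\mathtt{b}}}
\newcommand{\tyo}{\mathsf{o}}
\newcommand{\tyW}{\mathsf{W}}
\newcommand{\tyC}{\mathsf{C}}
\newcommand{\tyD}{\mathsf{D}}
\newcommand{\Lit}{\mathsf{Lit}}
\newcommand{\Base}{\mathsf{Base}}
\newcommand{\Dbl}{\mathsf{Dbl}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Rnd}{\mathsf{Rnd}}
\newcommand{\plug}{\mathbin{\triangleleft}}
\newcommand{\eow}{{\dashv}}
\newcommand{\red}{\longrightarrow}
\newcommand{\rl}[1]{\textup{[\textsc{#1}]}}

\title{Typed Non-determinism in Safe Grammars:\\
MIX and the Word Problem of $\Z^2$\\ without Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{MIX and the Word Problem of $\Z^2$ without Collapse}
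\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study word problems of groups that are accepted by higher-order pushdown
automata or, equivalently, generated by safe higher-order grammars. The test
case is $\Z^2$, whose word problem is rationally equivalent to the language MIX.
Salvati showed that it is accepted if the automata are given a collapse
operation. Without collapse, it has been open, to our knowledge, whether any
order suffices, for $\Z^2$ or for any other group that is not virtually free.
Here we prove that order four suffices. The proof has three parts. First, we
give a safe grammar in which all branches of a non-deterministic choice have the
same type, a vector of $\Z^2$. Second, we show how to cut lattice paths into
parts of prescribed height while keeping the number of holes bounded. Finally,
we translate each path into a term that depends only on its height, and prove
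that this translation is correct.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper places the word problem of $\Z^2$ in the hierarchy of
\emph{higher-order pushdown languages}. The word problem of a finitely generated
group is the set of words over its generators that represent the identity. For
$\Z^2$ it is the language of closed paths in the square lattice,
\[
O_2=\{\,w\in\{\la,\lA,\lb,\lB\}^* \mid
      |w|_{\la}=|w|_{\lA}\text{ and }|w|_{\lb}=|w|_{\lB}\,\}.
\]
Linguists know it through the rationally equivalent language MIX, whose words
contain each of the three letters $\la,\lb,\mathtt{c}$ equally often.

Pushdown automata accept the word problems of exactly the virtually free
groups~\cite{MS83}. Automata with stacks of stacks accept the \emph{indexed}
languages, and it has long been asked whether they reach any further
group~\cite{GS98}, in particular $\Z^2$~\cite{Gil05}. Marsh conjectured that MIX
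is not indexed (see~\cite{Yuy26} for the history). Indexed languages are only
the second level of the hierarchy of Maslov and Damm~\cite{Mas76,Dam82}. Its
$n$-th level is defined by $n$-fold nested stacks or, equivalently, by grammars
of order $n$ that are \emph{safe}: no argument may contain a parameter of lower
order than its own. The problem we settle is whether $O_2$ occurs at \emph{any}
level of this hierarchy.

The best known upper bound of this kind is due to Salvati~\cite{Sal15}. He proved
that $O_2$ has a multiple context-free grammar, which derives pairs of words by
interleaving smaller pairs. It follows that $O_2$ is accepted by a third-order
automaton with the additional operation of \emph{collapse}~\cite{HMOS08}. The
corresponding higher-order grammar is unsafe: one pair of words has to be
remembered, inside a function, while the other pair is derived. Safety is no
restriction for words at order two~\cite{AMO05}, but it cannot be restored in
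general: safe languages are context-sensitive~\cite{IM08}, and a recent preprint
gives unsafe languages that are not~\cite{Uns26}.

Our approach resembles the treatment of non-determinism by van den Heuvel,
Paulus, Nantes-Sobrinho, and P\'erez~\cite{HPNP23}. In their session-typed
$\pi$-calculus, the branches of a choice must implement one and the same type,
and commitment to a branch is postponed for as long as possible. We use a similar
discipline to coordinate distant parts of a word. Two parts need not be derived
together if they agree on their \emph{types}; each can choose its letters later,
on its own. For us, the type of a word is its displacement in the lattice.

\smallskip
As an illustration, consider the rules
\[
\mathsf{One}\to\lb,\qquad \mathsf{One}\to\la\lb\lA,\qquad
\mathsf{Twice}(f)\to f\cdot f .
\]
Both branches of $\mathsf{One}$ have displacement $(0,1)$. If
$\mathsf{Twice}(\mathsf{Twice}(\mathsf{One}))$ commits to a branch before copying
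it, then it yields only $\lb^4$ and $(\la\lb\lA)^4$. If each copy commits when it
is used, then it yields sixteen words, all of displacement $(0,4)$. The
uncommitted term thus fixes the number $4$ and leaves its implementation open.
We shall construct such a term for every integer $h$, with \emph{all} words of
displacement $(0,h)$ among its implementations. For $h=0$ these are the words
of $O_2$.

\paragraph*{Contributions.}
We prove that $O_2$ and MIX are accepted by non-deterministic pushdown automata
of order four, without collapse. To our knowledge, $\Z^2$ is the first group
that is not virtually free and whose word problem is shown to lie in the
hierarchy of Maslov and Damm. In detail, we give:

\smallskip\noindent
(\S\,\ref{s:grammar}) An explicit safe grammar $\G$ of level four, with a type
system that assigns displacements to terms. Reduction preserves types, so $\G$
generates only words of $O_2$ (Theorems~\ref{t:pres} and~\ref{t:sound}).

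\smallskip\noindent
(\S\,\ref{s:patterns}) Two decomposition results for lattice paths with holes.
One controls the number of holes and the other controls the height
(Lemmas~\ref{l:cut} and~\ref{l:two}).

\smallskip\noindent
(\S\,\ref{s:trans}) A translation of such paths into terms of $\G$, whose
correctness gives $L(\G)=O_2$ (Theorems~\ref{t:compl} and~\ref{t:main}). The
result extends to blind two-counter languages and to virtually free products of
copies of $\Z$ and $\Z^2$ (Corollaries~\ref{c:lang} and~\ref{c:groups}).

\smallskip\noindent
Related work and remaining questions are the subject of \S\,\ref{s:disc}. The
appendices give all proofs in full.

\section{A Safe Grammar with Typed Non-deterministic Choice}\label{s:grammar}

We fix $\Sigma=\{\la,\lA,\lb,\lB\}$ and the morphism $\delta:\Sigma^*\to\Z^2$ with
$\delta(\la)=(1,0)=-\delta(\lA)$ and $\delta(\lb)=(0,1)=-\delta(\lB)$. We write
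$\delta(w)=(x(w),y(w))$, and call $y(w)$ the \emph{height} of $w$. Thus
$O_2=\delta^{-1}(0)$.

\subsection{Syntax and Semantics}

We use Damm's derived types, which build safety into the syntax. The only type
of \emph{level} $0$ is $\tyo$. A type of level $n+1$ has the form
$(A_1,\dots,A_k)\to A$, where $k\ge1$ and $A_1,\dots,A_k,A$ all have level $n$.
Terms are formed from typed symbols by applications $f(t_1,\dots,t_k)$, where
$f:(A_1,\dots,A_k)\to A$ and $t_i:A_i$. Hence a term of level $n$ contains no
symbol of level below $n$. Letters have type $\tyo\to\tyo$, and there is an end
marker $\eow:\tyo$. For a word $w=\ell_1\cdots\ell_k$ we write $w(s)$ for
$\ell_1(\cdots\ell_k(s)\cdots)$.

\begin{definition}
A \emph{level-$n$ grammar} has finitely many nonterminals of level at most $n$,
including a start symbol $S:\tyo$, and finitely many rules
$F(\widetilde{x}_1)\cdots(\widetilde{x}_k)\to t$. Here the $\widetilde{x}_i$ are
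lists of distinct parameters, both sides have type $\tyo$, and $t$ uses no other
parameters. A reduction step is $w(l)\red w(r)$, where $w$ is a word and
$l\to r$ is a closed instance of a rule. The language of the grammar is
$\{w\mid S\red^* w(\eow)\}$.
\end{definition}

The rules of a nonterminal are the branches of a choice. Arguments are passed
unevaluated, so a choice can be copied before anything commits to it. We rely on
two classical facts. The languages of level-$n$ grammars, or \emph{level-$n$
languages}, are exactly those accepted by non-deterministic pushdown automata of
order $n$~\cite{DG86}. They are closed under rational transductions, that is,
under morphisms, inverse morphisms, and intersection with regular
languages~\cite{Dam82,Eng91}.

\paragraph*{The Grammar: Intuitions and Notation.}
Three types, of levels $1$, $2$, and $3$, play a role:
\[
\tyW=\tyo\to\tyo,\qquad \tyC=\tyW^6\to\tyW,\qquad \tyD=\tyC^4\to\tyC .
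\]
Terms of type $\tyW$ stand for words, and terms of type $\tyC$ for words with six
holes. A term of type $\tyD$ is a \emph{distributor}. It is responsible for some
amount of height, and takes four arguments $\kappa,\kappa_1,\kappa_2,\kappa_3$.
It shares its amount among $\kappa_1,\kappa_2,\kappa_3$ and then plugs them into
holes of $\kappa$.

Distributors come in families, indexed by a carry $c\in\Z$. We write
$\Phi=(\varphi_c)_{|c|\le4}$ for a list of nine distributors and
$\Psi=(\psi_c)_{|c|\le3}$ for a list of seven. \emph{Digits} $d,d_i$ range over
$\{-1,0,1\}$, and $\Phi^{d}$ abbreviates the list $(\varphi_{c+d})_{|c|\le3}$.
Besides $S$, the grammar $\G$ has the following nonterminals, where $|c|\le4$:
\[
\begin{array}{l@{\qquad}l}
\text{level 1:} & \varepsilon:\tyW\\
\text{level 2:} & (\cdot):\tyW^2\to\tyW,\quad \Lit_c:\tyC\\
\text{level 3:} & (\plug):\tyC^2\to\tyC,\quad \Base_c:\tyD\\
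\text{level 4:} & \Dbl_c:\tyD^{16}\to\tyD,\quad \Up:\tyD^{16}\to(\tyC\to\tyC),\quad
                  \Rnd_d:\tyD^{9}\to(\tyC\to\tyC).
\end{array}
\]
Both binary operators are written infix and associate to the left. We use
`$\cdot$' to read a word of letters and parameters as a term of type $\tyW$. We
put
\[
P_0=(\Base_c)_{|c|\le4},\qquad P_{j+1}=\big(\Dbl_c(P_j,P_j^{0})\big)_{|c|\le4}.
\]

\begin{figure}[t]
\small
\[
\begin{array}{l@{\quad}l}
\rl{Start} & S\to\Rnd_0(P_0)(\Lit_0)(\varepsilon,\dots,\varepsilon)(\eow)\\[3pt]
\rl{Eps} & \varepsilon(s)\to s\\[3pt]
\rl{Cat} & (f\cdot g)(s)\to f(g(s))\\[3pt]
\rl{Lit} & \Lit_c(z_1,\dots,z_6)\to K\\
 & \quad\text{for each word $K$ that consists of $z_1,\dots,z_6$, once each in any order,}\\
 & \quad\text{and of at most two letters, whose displacements sum to $(0,c)$}\\[3pt]
\rl{Plug} & (\kappa\plug\kappa')(z_1,\dots,z_6)\to\kappa(t_1,\dots,t_6)
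  \qquad\text{for each } i\in A\subseteq\{1,\dots,6\},\\
 & \quad\text{where } t_i=\kappa'(t'_1,\dots,t'_6),\quad
   t_l=\varepsilon\text{ for }l\in A\setminus\{i\},\quad t_l=z_l\text{ for }l\notin A,\\
 & \quad\text{and } t'_l=z_l\text{ for }l\in A,\quad t'_l=\varepsilon\text{ for }l\notin A\\[7pt]
\rl{Skip} & \Rnd_0(\Phi)(\kappa)\to\kappa\\[3pt]
\rl{Round} & \Rnd_d(\Phi)(\kappa)\to\Up(\Phi,\Phi^{d})(\kappa)\\[3pt]
\rl{Up} & \Up(\Phi,\Psi)(\kappa)\to
  \Up\big((\Dbl_c(\Phi,\Phi^{0}))_{|c|\le4},\,(\Dbl_c(\Phi,\Psi))_{|c|\le3}\big)(\kappa)\\[3pt]
\rl{Stop} & \Up(\Phi,\Psi)(\kappa)\to\psi_0(\kappa,\Lit_0,\Lit_0,\Lit_0)\\[3pt]
\rl{Digit} & \Dbl_c(\Phi,\Psi)(\kappa,\kappa_1,\kappa_2,\kappa_3)\\
 & \quad\to\psi_{c'}\big(\kappa,\Rnd_{d_1}(\Phi)(\kappa_1),
   \Rnd_{d_2}(\Phi)(\kappa_2),\Rnd_{d_3}(\Phi)(\kappa_3)\big)\\
 & \quad\text{whenever } c'=2c-d_1-d_2-d_3\text{ satisfies }|c'|\le3\\[3pt]
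\rl{Base} & \Base_c(\kappa,\kappa_1,\kappa_2,\kappa_3)\to
  \kappa\plug\kappa_1\plug\kappa_2\plug\kappa_3\plug\Lit_c
\end{array}
\]
\caption{The rules of $\G$. When the two sides are not of type $\tyo$, both are
understood to be applied to the same further parameters.}\label{f:rules}
\end{figure}

\paragraph*{Reduction Rules.}
The rules of $\G$ appear in Fig.~\ref{f:rules}. Rule~\rl{Plug} hands the
arguments indexed by $A$ to $\kappa'$, and puts the result in the $i$-th hole of
$\kappa$. Every $z_l$ occurs exactly once on its right-hand side.

The last six rules perform binary arithmetic. The $c$-th member of $P_j$ is
responsible for the amount $c\cdot2^j$, and $\Rnd_d(P_j)(\kappa)$ adds the
\emph{round} amount $d\cdot2^j$ to $\kappa$. To do so, it splits this amount into
three integers, which may be far larger than $2^j$ in absolute value.
Rule~\rl{Up} therefore first moves to a higher binary position. Rule~\rl{Digit}
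then guesses the digits of the three integers, from the most significant one
down, and Rule~\rl{Base} pays the last carry with letters. In this process each
digit is given its own uncommitted copy of $\Phi$, with which it can later be
split again.

\subsection{Resource Control for $\G$ via Weights}

We refine types by \emph{weights}. A judgment $t::v$, where $t$ is a closed term
of level at most three and $v\in\Z^2$, says that each use of $t$ contributes the
displacement $v$, whichever branches it takes. Figure~\ref{f:weights} lists the
rules. There, $\Phi::u$ means that $\varphi_c::cu$ for all $|c|\le4$, and
$\Psi::(u,v)$ means that $\psi_c::cu+v$ for all $|c|\le3$.

\begin{figure}[t]
\small
\begin{mathpar}
S,\ \eow,\ \varepsilon,\ (\cdot),\ (\plug)::0
\and \ell::\delta(\ell)\quad(\ell\in\Sigma)
\and \Lit_c,\ \Base_c::(0,c)
\\
\inferrule{f::v_0\\ t_1::v_1\\ \cdots\\ t_k::v_k}
          {f(t_1,\dots,t_k)::v_0+v_1+\dots+v_k}
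\\
\inferrule{\Phi::u}{\Rnd_d(\Phi)::du}
\and
\inferrule{\Phi::u\\ \Psi::(u,v)}{\Up(\Phi,\Psi)::v}
\and
\inferrule{\Phi::u\\ \Psi::(u,v)}{\Dbl_c(\Phi,\Psi)::2cu+v}
\end{mathpar}
\caption{Weights of closed terms.}\label{f:weights}
\end{figure}

\begin{example}
We have $P_0::(0,1)$. Also, $\Phi::u$ implies $\Phi^d::(u,du)$. By induction,
$P_j::(0,2^j)$, and so $\Rnd_d(P_j)::(0,d\cdot2^j)$.
\end{example}

The following theorem says that all branches of a choice have the same weight.
Both it and its consequence are proved in Appendix~\ref{a:sound}.

\begin{theorem}[Weight Preservation]\label{t:pres}
If $t::v$ and $t\red t'$, then $t'::v$.
\end{theorem}

\begin{theorem}[Soundness]\label{t:sound}
$L(\G)\subseteq O_2$.
\end{theorem}

\section{Lattice Paths with Holes}\label{s:patterns}

We now describe the objects that terms of type $\tyC$ will implement. We extend
$\delta$ to the variables $z_1,\dots,z_6$ by $\delta(z_i)=0$.

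\begin{definition}
A \emph{pattern} is a word $K$ over $\Sigma\cup\{z_1,\dots,z_6\}$ such that
$x(K)=0$ and no variable occurs twice. Its variables are its \emph{holes}, and
its \emph{size} is its number of letters. A pattern is \emph{narrow} if it has at
most four holes. It is a \emph{literal} if it has size at most two and height in
$\{-1,0,1\}$.
\end{definition}

A pattern is thus a lattice path that ends on the vertical line where it
started, with a few marked points. For patterns $M$ and $L$, the
\emph{substitution} $M[L/z]$ is defined if $z$ is a hole of $M$ and no other hole
of $M$ occurs in $L$. The result is a pattern of height $y(M)+y(L)$.

Our first lemma reduces the number of holes, or the size, with no regard for the
heights of the parts.

\begin{lemma}[Cutting]\label{l:cut}
\begin{enumerate}
\item Every pattern that is not narrow has the form $K_1[K_2/z]$, where $K_1$ and
$K_2$ are narrow and $z$ is a hole of $K_2$.
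\item Every narrow pattern of positive size has the form $K'[L/z]$, where $K'$ is
a pattern and $L$ is a literal of positive size.
\end{enumerate}
\end{lemma}

Our second lemma cuts off a prescribed height exactly, at the price of two new
holes. Appendix~\ref{a:patterns} contains the proofs of both.

\begin{lemma}[Two Factors]\label{l:two}
Let $K$ be a pattern and $r$ an integer between $0$ and $y(K)$, inclusive. Then
$K=U\,w\,V\,w'$ for patterns $U,V$ with $y(U)+y(V)=r$.
\end{lemma}

\begin{example}
One factor is not enough. The pattern $\la\lb\lb\lA\,\lA\lb\lb\la$ has height $4$,
and those of its factors that are patterns have heights $0$, $1$, $2$, and $4$.
For $r=3$ we take $U=\la\lb\lb\lA$ and let $V$ be one of the remaining letters
$\lb$.
\end{example}

The two lemmas will be used in alternation. By Lemma~\ref{l:two}, a pattern
breaks into \emph{pairs} of patterns, one pair for each non-zero binary digit of
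its height. Only the total height of a pair is round, and a member of a pair may
have up to six holes. Lemma~\ref{l:cut} turns the pair into at most three narrow
patterns. Their heights are again arbitrary, but their sum is round, and this is
what a distributor can check.

\section{A Translation of Patterns into $\G$}\label{s:trans}

\paragraph*{The Translation.}
A pattern is translated into the binary numeral of its height. For $h\in\Z$, let
$d_p(h)$ be the $p$-th binary digit of $|h|$ multiplied by the sign of $h$, so
that $h=\sum_p d_p(h)2^p$. For $m\ge1$ with $|h|<2^m$, define closed terms of type
$\tyC$ by
\[
N^m_m(h)=\Lit_0,\qquad
N^p_m(h)=\Rnd_{d_p(h)}(P_p)\big(N^{p+1}_m(h)\big)\quad(0\le p<m),
\]
and put $N_m(h)=N^0_m(h)$. The translation of $K$, at precision $m$, is
$N_m(y(K))$. It commits to the height of $K$ and to nothing else.

\paragraph*{Translation Correctness.}
We say what it means for a pattern to be among the behaviors of a term.

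\begin{definition}\label{d:impl}
A closed term $t:\tyW$ \emph{spells} $u\in\Sigma^*$ if $t(s)\red^*u(s)$ for all
closed $s:\tyo$. A closed term $\kappa:\tyC$ \emph{implements} a pattern $K$ if
the following holds. Whenever $t_1,\dots,t_6$ spell $u_1,\dots,u_6$, and $u_i$ is
empty for each $z_i$ that is not a hole of $K$, the term $\kappa(t_1,\dots,t_6)$
spells the word obtained from $K$ by replacing each $z_i$ with $u_i$.
\end{definition}

For closed terms of type $\tyC$, we write $\kappa\Rightarrow\kappa'$ if
$\kappa(\widetilde t\,)(s)\red^*\kappa'(\widetilde t\,)(s)$ for all closed
arguments. The main property of the arithmetic rules is that a single digit can
be exchanged for any three numerals with the right sum.

\begin{lemma}[Distribution]\label{l:dist}
Let $d,\lambda\in\{-1,0,1\}$ and $0\le j<m$. Let $h_1,h_2,h_3$ be integers with
$|h_i|<2^m$ and $h_1+h_2+h_3+\lambda=d\cdot2^j$. Then, for every closed
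$\kappa:\tyC$,
\[
\Rnd_d(P_j)(\kappa)\ \Rightarrow\
\kappa\plug N_m(h_1)\plug N_m(h_2)\plug N_m(h_3)\plug\Lit_\lambda .
\]
\end{lemma}

The new numerals consist of digits of the same form $\Rnd_{d'}(P_p)$ as the one
they replace. The exchange can therefore be repeated to any depth within one
grammar of level four.

\begin{theorem}[Completeness]\label{t:compl}
If $K$ is a narrow pattern, $m\ge1$, and $|y(K)|<2^m$, then $N_m(y(K))$
implements $K$.
\end{theorem}

Lemma~\ref{l:dist} and Theorem~\ref{t:compl} are proved in Appendix~\ref{a:compl}.

\begin{example}
The pattern $K=\lb\la\lb^5\lA$ has height $6$, and its translation at precision
$3$ is
\[
\Rnd_0(P_0)\big(\Rnd_1(P_1)\big(\Rnd_1(P_2)(\Lit_0)\big)\big).
\]
We read this term from the inside. First, $\Lit_0$ implements $z_1z_2$. The digit
worth $4$ replaces $z_2$ by the empty word and then $z_1$ by
$z_1\la z_2\lb^4\lA$. The digit worth $2$ is split as $1+1$, and fills each of the
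two new holes with $\lb$. The last digit is skipped. Every pattern substituted
here is smaller than $K$, and is implemented by its own numeral.
\end{example}

A word of $O_2$ is a narrow pattern of height $0$ without holes. Rule~\rl{Start}
applies $N_1(0)$ to six empty words, so Theorem~\ref{t:compl} gives
$O_2\subseteq L(\G)$. Together with Theorem~\ref{t:sound}, this proves our main
result.

\begin{theorem}[Correctness]\label{t:main}
$L(\G)=O_2$. Hence the word problem of $\Z^2$ is a level-$4$ language, and is
accepted by a non-deterministic pushdown automaton of order four without
collapse.
\end{theorem}

\paragraph*{Consequences.}
A \emph{blind two-counter automaton} is a non-deterministic finite automaton
whose transitions also carry vectors of $\Z^2$. An accepting run must end in a
final state, and its vectors must sum to zero. Appendix~\ref{a:cor} derives the
following from Theorem~\ref{t:main}.

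\begin{corollary}\label{c:lang}
Every language of a blind two-counter automaton has level $4$. In particular,
this holds for MIX, and for the permutation closure of every context-free
language over three letters.
\end{corollary}

\begin{corollary}\label{c:groups}
Suppose that a group has a subgroup of finite index that is a free product of
finitely many copies of $\Z$ and $\Z^2$. Then its word problem has level $4$.
\end{corollary}

\section{Summary and Related Work}\label{s:disc}

We showed that a safe grammar can generate the word problem of $\Z^2$. The
grammar commits early to the heights of the parts of a word, and late to the
parts themselves. Thus the restriction to virtually free groups, which holds at
level one and was conjectured for level two, fails from level four on.

We do not claim that four is the least level. Our construction says nothing
about levels two and three, and so nothing about Marsh's conjecture. It also uses
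the rank of $\Z^2$ in an essential way: one coordinate vanishes on every pattern,
which leaves a single number to be rounded. We do not know whether the word
problem of $\Z^3$ lies in the hierarchy.

\paragraph{Related Work}
The closest result is Salvati's~\cite{Sal15}; see also Nederhof's shorter
proof~\cite{Ned16} and the extensions to $\Z^n$ by Ho~\cite{Ho18} and by Gebhardt
et al.~\cite{GMS22}. The OI hierarchy in the title of~\cite{Sal15} is that of
simply typed grammars \emph{without} the safety restriction, which correspond to
collapsible automata. Theorem~\ref{t:main} removes collapse at the cost of one
more order. All these works split paths by topological arguments, and
Lemma~\ref{l:two} is an elementary argument of the same family, related to the
classical theorems on horizontal chords~\cite{Hop37}. They split a tuple of
displacement zero into tuples of displacement zero. We derive the components of a
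tuple independently, and pass their non-zero displacements to them as numerals.

Work on lower bounds has concentrated on subclasses of the indexed languages.
Kanazawa and Salvati~\cite{KS12} prove that MIX is not a tree-adjoining language;
for recent work on their conjecture about well-nested grammars, see
Yuyama~\cite{Yuy26}. Gilman and Shapiro~\cite{GS98} prove that an accessible group
is virtually free if its word problem is accepted by a deterministic nested stack
automaton with limited erasing. Bishop et al.~\cite{BEEGL25} prove that the word
problem of $\Z$ is not EDT0L.

We have in common with~\cite{HPNP23} the design principle that the branches of a choice
share a type, so that commitment can wait without endangering the accounting of
resources. That paper does not consider grammars or groups, and we use none of
its theorems. Several of our other tools are classical. Copying unevaluated
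choices and obtaining exponentials by doubling are basic to Damm's
grammars~\cite{Dam82}. Rule~\rl{Digit} is the carry automaton for binary
addition~\cite{Buc60}. The first part of Lemma~\ref{l:cut} is the separator
argument for parse trees~\cite{LSH65}. Corollary~\ref{c:lang} is a three-letter
counterpart of Latteux's theorem that, over two letters, permutation closures of
context-free languages are context-free~\cite{Lat79}. Corollary~\ref{c:groups}
uses Greibach's nested iterated substitution~\cite{Gre70}.

\appendix

\section{Proofs of Weight Preservation and Soundness}\label{a:sound}

\begin{proof}[of Theorem~\ref{t:pres}]
At most one rule of Fig.~\ref{f:weights} applies to any term, so these rules can
be inverted. The letters in front of the redex, and the arguments that are left
implicit in Fig.~\ref{f:rules}, contribute the same weight before and after the
step. It thus suffices to consider a closed instance of a rule as displayed,
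whose left-hand side has a weight, and to derive that weight for its right-hand
side. Where they occur, we have $\Phi::u$, $\Psi::(u,v)$, $\kappa::v_0$, and
$\kappa_i::v_i$ by inversion.
\begin{itemize}
\item \rl{Start}. Since $P_0::(0,1)$, we have $\Rnd_0(P_0)::0$. Both sides have
weight $0$.
\item \rl{Eps}, \rl{Cat}, \rl{Plug}. Each parameter occurs exactly once on each
side, and all other symbols have weight $0$.
\item \rl{Lit}, \rl{Base}. Each parameter occurs exactly once on each side, and on
each side the weights of the other symbols sum to $(0,c)$.
\item \rl{Skip}. Both sides have weight $v_0$.
\item \rl{Round}. The left-hand side has weight $du+v_0$. Since
$\varphi_{c+d}::cu+du$, we have $\Phi^d::(u,du)$. So the right-hand side has weight
$du+v_0$.
\item \rl{Up}. The left-hand side has weight $v+v_0$. We have
$\Dbl_c(\Phi,\Phi^0)::2cu$ and $\Dbl_c(\Phi,\Psi)::2cu+v$. The two new lists
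therefore have weights $2u$ and $(2u,v)$, and the right-hand side has weight
$v+v_0$.
\item \rl{Stop}. Since $\psi_0::v$ and $\Lit_0::0$, both sides have weight $v+v_0$.
\item \rl{Digit}. The left-hand side has weight $2cu+v+v_0+v_1+v_2+v_3$. The
right-hand side has weight $c'u+v+v_0+\sum_{i=1}^3(d_iu+v_i)$. These agree because
$c'+d_1+d_2+d_3=2c$. \qed
\end{itemize}
\end{proof}

\begin{proof}[of Theorem~\ref{t:sound}]
If $S\red^*w(\eow)$, then $w(\eow)::0$ by Theorem~\ref{t:pres}. The only weight of
$w(\eow)$ is $\delta(w)$. \qed
\end{proof}

\section{Proofs of the Decomposition Lemmas}\label{a:patterns}

A \emph{subpattern} is a factor that is itself a pattern.

\begin{proof}[of Lemma~\ref{l:cut}]
Consider a pattern with at least two symbols. If some proper non-empty prefix $w$
has $x(w)=0$, then the pattern is a product of two non-empty patterns. Otherwise
$x(w)$ has the same sign for all such prefixes, and the pattern has the form
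$\la J\lA$ or $\lA J\la$ for a pattern $J$.

(1) Let $K$ have five or six holes, and let $K_2$ be a shortest subpattern with at
least three holes. It cannot be $\la J\lA$ or $\lA J\la$, since $J$ would have the
same holes. So it is a product of two shorter patterns, each with at most two
holes, and hence it is narrow. Let $z$ be a hole of $K_2$, and obtain $K_1$ from
$K$ by replacing $K_2$ with $z$. Then $K_1$ has at most $6-3+1=4$ holes.

(2) Let $L$ be a shortest subpattern that contains a letter. It is not a product
of two non-empty patterns. So it is $\lb$, $\lB$, $\la J\lA$, or $\lA J\la$, where
$J$ contains no letter by minimality. Hence $L$ is a literal. Obtain $K'$ by
replacing $L$ with a variable that does not occur in the given narrow pattern.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:two}]
Exchanging $\lb$ and $\lB$ if necessary, assume $0\le r\le y(K)$. Let
$p_0,\dots,p_n$ be the displacements of the prefixes of $K$. Consecutive points
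are equal or adjacent in the lattice. Let $i$ be the largest index such that
$p_i=(0,y_i)$ with $y_i\le r$; it exists because $p_0=(0,0)$. Let $U$ be the
prefix of length $i$. If $y_i=r$, we take $V$ empty.

Otherwise $y_i<r\le y(K)$, so $i<n$. Let $l$ be the least index after $i$ such
that $p_l$ lies on the vertical axis, say $p_l=(0,y_l)$. By the choice of $i$ we
have $y_l>r$. Thus $y_l-y_i\ge2$, and so $l>i+1$. The points strictly between
positions $i$ and $l$ lie on one side of the axis, which by symmetry we take to
be the right side. Among them, let $p_k$ have the largest abscissa $X>0$. Put
$e=(0,r-y_i)$ and consider the polygonal paths
\[
\alpha=(p_i+e,\ p_{i+1}+e,\ \dots,\ p_k+e),\qquad
\beta=(p_l,\ p_{l-1},\ \dots,\ p_k).
\]
Both lie in the strip $[0,X]\times\mathbb{R}$ and join its left side to its right
side. On the left side, $\alpha$ starts at $(0,r)$, strictly below the start of
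$\beta$. On the right side, $\alpha$ ends at $p_k+e$, strictly above the end of
$\beta$. Their endpoints therefore alternate on the boundary of a rectangle that
contains both paths, and by the Jordan curve theorem the paths meet. As both are
unions of unit lattice edges, they meet in a lattice point. Hence $p_f+e=p_g$ for
some $i\le f\le k\le g\le l$. Let $V$ be the factor of $K$ between positions $f$
and $g$. It comes after $U$ and has displacement $e$. So $V$ is a pattern, and
$y(U)+y(V)=r$. \qed
\end{proof}

\section{Proof of Completeness of the Translation}\label{a:compl}

\subsection{Distribution}

\begin{proof}[of Lemma~\ref{l:dist}]
Put $Q_j=P_j^{d}$ and $Q_{p+1}=(\Dbl_c(P_p,Q_p))_{|c|\le3}$ for $p\ge j$. By
\rl{Round}, then $m-j$ uses of \rl{Up}, and then \rl{Stop},
\begin{equation}\label{e:top}
\Rnd_d(P_j)(\kappa)\Rightarrow\Up(P_m,Q_m)(\kappa)
\Rightarrow(Q_m)_0(\kappa,\Lit_0,\Lit_0,\Lit_0).
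\end{equation}
Let $\sigma_p=d_p(h_1)+d_p(h_2)+d_p(h_3)$, and for $0\le p\le m$ let
\[
\rho_p=\lambda+\sum_{q<p}\sigma_q2^q .
\]
Then $\rho_0=\lambda$ and $\rho_m=d\cdot2^j$. Moreover,
$\rho_p\equiv d\cdot2^j\pmod{2^p}$ and $|\rho_p|\le1+3(2^p-1)<3\cdot2^p$. Hence the
following are integers within the stated bounds:
\[
c_p=\frac{\rho_p-d\cdot2^j}{2^p}\in[-3,3]\quad(j\le p\le m),\qquad
c'_p=\frac{\rho_p}{2^p}\in[-2,2]\quad(0\le p\le j).
\]
Define $H_p=(Q_p)_{c_p}$ for $p\ge j$ and $H_p=(P_p)_{c'_p}$ for $p\le j$. The two
definitions agree at $p=j$, because $c'_j=c_j+d$ and $Q_j=P_j^d$. Note that
$H_m=(Q_m)_0$ and $H_0=\Base_\lambda$.

For $j\le p<m$ we have $H_{p+1}=\Dbl_{c_{p+1}}(P_p,Q_p)$ and
$c_p=2c_{p+1}-\sigma_p$. For $p<j$ we have $H_{p+1}=\Dbl_{c'_{p+1}}(P_p,P_p^0)$ and
$c'_p=2c'_{p+1}-\sigma_p$. In both cases, Rule~\rl{Digit} with the digits
$d_p(h_1),d_p(h_2),d_p(h_3)$ gives
\begin{multline*}
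H_{p+1}\big(\kappa,N^{p+1}_m(h_1),N^{p+1}_m(h_2),N^{p+1}_m(h_3)\big)\\
\Rightarrow H_p\big(\kappa,N^p_m(h_1),N^p_m(h_2),N^p_m(h_3)\big).
\end{multline*}
We continue~\eqref{e:top} with these steps for $p=m-1,\dots,0$, and conclude with
Rule~\rl{Base}. \qed
\end{proof}

\subsection{Implementing Substitutions}

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item If $\kappa\Rightarrow\kappa'$ and $\kappa'$ implements $K$, then $\kappa$
implements $K$.
\item Every literal $L$ is implemented by $\Lit_{y(L)}$.
\item If $\kappa$ implements $M$, $\kappa'$ implements $L$, and $M[L/z_i]$ is
defined, then $\kappa\plug\kappa'$ implements $M[L/z_i]$.
\item If $\kappa$ implements $M$ and $\kappa'$ implements the pattern $z_1$, then
$\kappa\plug\kappa'$ implements $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate. For (2), note that $\varepsilon$ spells the empty word,
that each letter spells itself, and that $f\cdot g$ spells $uu'$ if $f$ spells $u$
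and $g$ spells $u'$. Now use Rule~\rl{Lit} with the word obtained by appending
the missing variables to $L$. The arguments for those variables spell the empty
word.

For (3), take arguments that spell $u_1,\dots,u_6$, where $u_l$ is empty unless
$z_l$ is a hole of $M[L/z_i]$. Use Rule~\rl{Plug} with this $i$ and with
$A=\{i\}\cup\{l\mid z_l\text{ is a hole of }L\}$. If $z_i$ is not a hole of $L$,
then it is not a hole of $M[L/z_i]$, and so $u_i$ is empty. Hence the arguments of
$\kappa'$ satisfy the condition of Definition~\ref{d:impl} for $L$, and the $i$-th
argument of $\kappa$ spells $L$ with its holes filled. For every other hole $z_l$
of $M$ we have $l\notin A$, so the $l$-th argument of $\kappa$ spells $u_l$. If
$z_l$ is not a hole of $M$, then either $l\in A$ and that argument is
$\varepsilon$, or $l\notin A$ and $u_l$ is empty. The claim follows because
$\kappa$ implements $M$.

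For (4), use Rule~\rl{Plug} with $i=1$ and $A=\{1\}$. The first argument of
$\kappa$ still spells $u_1$, and the others are unchanged. \qed
\end{proof}

Call a pattern $K$ \emph{available} if $N_m(y(K))$ implements $K$ for every
$m\ge1$ with $|y(K)|<2^m$. Theorem~\ref{t:compl} states that narrow patterns are
available.

\begin{lemma}\label{l:round}
Let $\kappa$ implement $M$. Let $M'$ be obtained from $M$ by at most three
successive substitutions of available patterns, followed by at most one
substitution of a literal. If $y(M')-y(M)=d\cdot2^j$ for a digit $d$, then
$\Rnd_d(P_j)(\kappa)$ implements $M'$.
\end{lemma}

\begin{proof}
Let $h_1,h_2,h_3$ be the heights of the available patterns, in order, and let
$\lambda$ be the height of the literal. Use $0$ for any that is absent. For large
$m$, Lemma~\ref{l:dist} applies to these numbers. We process the four occurrences
of $\plug$ in its conclusion from left to right. For an actual substitution we
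use Lemma~\ref{l:basic}(3), together with availability or Lemma~\ref{l:basic}(2).
For an absent one we use Lemma~\ref{l:basic}(4). This is possible because
$\Lit_0$ implements $z_1$, and $N_m(0)\Rightarrow\Lit_0$ by Rule~\rl{Skip}. So the
resulting term implements $M'$, and Lemma~\ref{l:basic}(1) concludes. \qed
\end{proof}

\subsection{Completeness}

\begin{proof}[of Theorem~\ref{t:compl}]
By induction on the size $n$ of the narrow pattern $K$. Let $h=y(K)$, and fix
$m\ge1$ with $|h|<2^m$. We use two observations.
\begin{itemize}
\item[(a)] If $d_p(h)=0$, then $N^p_m(h)$ implements every pattern that
$N^{p+1}_m(h)$ implements. This follows from Rule~\rl{Skip}.
\item[(b)] A substitution $M[C/z]$, where $C$ has size less than $n$, can be
carried out by at most two substitutions of available patterns. If $C$ is narrow,
one suffices by the induction hypothesis. Otherwise, write $C=C_1[C_2/z'']$ by
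Lemma~\ref{l:cut}(1). The holes of $C_1$ and $C_2$ are holes of $C$, so
$M[C_1/z][C_2/z'']$ is defined and equals $M[C/z]$. Both $C_1$ and $C_2$ are
available by the induction hypothesis.
\end{itemize}

\smallskip\noindent\emph{Case 1: $n=0$.}
Then $h=0$ and $K$ is a literal. So $N^m_m(0)=\Lit_0$ implements $K$, and (a)
concludes.

\smallskip\noindent\emph{Case 2: $n>0$ and $h$ has at most one non-zero digit.}
Write $h=d\cdot2^j$ with $j<m$ and $d=d_j(h)$, taking $j=0$ if $h=0$. By (a),
$N^{j+1}_m(h)$ implements $z_1$. By Lemma~\ref{l:cut}(2), $K=z_1[K'/z_1][L/z]$,
where $L$ is a literal and $K'$ has size less than $n$. By (b) and
Lemma~\ref{l:round}, $N^j_m(h)$ implements $K$. By (a), so does $N_m(h)$.

\smallskip\noindent\emph{Case 3: $h$ has $k\ge2$ non-zero digits.}
Write $h=d\,(2^{j_1}+\dots+2^{j_k})$ with $d=\pm1$ and $m>j_1>\dots>j_k$. Put
$r_i=\sum_{l>i}2^{j_l}$. Then $r_0=|h|$ and $r_k=0$. For $i\ge1$ we have
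$r_{i-1}=r_i+2^{j_i}$ and $r_i<2^{j_i}$, and therefore $r_i\le r_{i-1}/2$.

As $K$ is narrow, there are two variables $z,z'$ that do not occur in it. For
$0\le i<k$ we choose two non-overlapping, possibly empty, subpatterns $U_i,V_i$ of
$K$ with
\[
y(U_i)+y(V_i)=d\,r_i .
\]
We let $M_i$ be the pattern obtained from $K$ by replacing one of them with $z$
and the other with $z'$. We start with $U_0=K$, with $V_0$ the empty suffix, and
with $M_0=zz'$.

Let $1\le i\le k$, and suppose that $U_{i-1}$ and $V_{i-1}$ have been chosen. One
of the numbers $d\,y(U_{i-1})$ and $d\,y(V_{i-1})$ is at least $r_{i-1}/2$, and
hence at least $r_i$. Exchanging names if necessary, assume that it is the first,
and that $U_{i-1}$ is the subpattern replaced by $z$. If $i<k$, then
Lemma~\ref{l:two} gives two subpatterns $U_i,V_i$ of $U_{i-1}$ whose heights sum to
$d\,r_i$. Let $C_i$ be $U_{i-1}$ with these two replaced by $z$ and $z'$. If $i=k$,
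let $C_k=U_{k-1}$ and $M_k=K$. In both cases
\begin{equation}\label{e:step}
M_i=M_{i-1}[V_{i-1}/z'][C_i/z],\qquad y(V_{i-1})+y(C_i)=d\cdot2^{j_i}.
\end{equation}
Both substitutions are defined. Indeed, each hole of $K$ occurs in just one of
$M_{i-1}$, $U_{i-1}$, and $V_{i-1}$, and the first substitution removes $z'$ before
the second can reintroduce it.

The $k$ pairs $(V_{i-1},C_i)$ partition the letters of $K$. Each pair has non-zero
total height, so it contains a letter. Since $k\ge2$, every $V_{i-1}$ and every
$C_i$ has size less than $n$. The pattern $V_{i-1}$ is a factor of $K$, so it is
narrow, and it is available by the induction hypothesis. Together with (b), this
shows that~\eqref{e:step} amounts to at most three substitutions of available
patterns. By Lemma~\ref{l:round}, if $N^{j_i+1}_m(h)$ implements $M_{i-1}$, then
$N^{j_i}_m(h)$ implements $M_i$.

Now $N^m_m(h)=\Lit_0$ implements $M_0$. We pass through the positions
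$m-1,\dots,0$, using this implication at $j_1,\dots,j_k$ and (a) elsewhere. It
follows that $N_m(h)$ implements $M_k=K$. \qed
\end{proof}

\section{Proofs of the Consequences}\label{a:cor}

\begin{proof}[of Corollary~\ref{c:lang}]
Given a blind two-counter automaton, choose for each transition a word over
$\Sigma$ whose displacement is the vector of that transition. Consider the finite
transducer with the same states that, on each transition, reads the chosen word
and writes what the automaton reads. It maps $O_2$ onto the language of the
automaton. So that language has level $4$.

By Parikh's theorem, the letter counts of a context-free language over three
letters form a finite union of sets
$q_0+\mathbb{N}q_1+\dots+\mathbb{N}q_k\subseteq\mathbb{N}^3$. An automaton for the
permutation closure guesses one such set, and cuts its input into blocks. It
assigns $q_0$ to the first block, and some $q_i$ with $i\ge1$ to each later block.
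Its finite control checks that the length of each block is the coordinate sum of
the assigned vector. Its counters count the first two letters, and subtract the
first two coordinates of each assigned vector. They end at zero exactly when the
first two letter counts agree with the sum of the assigned vectors. The third
count then agrees as well, because the lengths do. Finally, MIX is the permutation
closure of $(\la\lb\mathtt{c})^*$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{c:groups}]
The word problem of a finitely generated subgroup is an inverse morphic image of
that of the group. The word problem of a group is the image, under a rational
transduction, of that of any subgroup of finite index: the transducer follows the
cosets and reads the corresponding Schreier generators. Moreover, every free
product of finitely many copies of $\Z$ and $\Z^2$ embeds in $\Z^2*\Z^2$, because
the conjugates of the first factor by the elements of the second generate their
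free product. So it suffices to treat $\Z^2*\Z^2$.

Take two disjoint copies of $\G$ without Rule~\rl{Start}, and let $T_i$ be the term
$\Rnd_0(P_0)(\Lit_0)(\varepsilon,\dots,\varepsilon)$ of the $i$-th copy. Add a
nonterminal $X:\tyW$, replace every letter $\ell$ in the rules \rl{Lit} by
$\ell\cdot X$, and add the rules
\[
S\to X(\eow),\qquad X(s)\to s,\qquad X(s)\to T_i(X(s))\quad(i=1,2).
\]
This is a level-$4$ grammar. A derivation from $T_i$ is now a derivation of $\G$
that is interrupted, after each letter, by a derivation from $X$. By
Theorem~\ref{t:main}, the new language $L$ is therefore the least one that
contains the empty word, and that contains $\ell_1u_1\cdots\ell_ku_ku_{k+1}$
whenever $u_1,\dots,u_{k+1}\in L$ and $\ell_1\cdots\ell_k$ belongs to one of the
two copies of $O_2$.

By induction, every word of $L$ represents the identity. Also by induction, $L$
is closed under inserting a word from either copy of $O_2$ at any position: at
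the front this follows from the defining rule, and every other position lies in
one of the $u_j$. By the normal form theorem for free products, every non-empty
word that represents the identity has a non-empty factor in one of the copies of
$O_2$. Deleting this factor leaves a shorter such word. Hence, by induction on
length, $L$ contains every word that represents the identity. \qed
\end{proof}

\end{document}
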